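\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\detz}{\det\nolimits_{\zeta}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sturm--Liouville operators with confining potentials]
{Zeta-determinants of Sturm--Liouville operators with confining potentials at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J52; 34B24; 34E20}

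\begin{abstract}
We consider Sturm--Liouville operators on a half line whose potential is
locally integrable and admits a decaying solution with Liouville--Green
asymptotics. The background may grow like any positive power, or faster.
We give a necessary and sufficient condition for the zeta-function to have the
same singularities as its classical counterpart on the positive axis and for
the zeta-determinant to be the expected Wronskian. In general the Wronskian
has to be multiplied by $e^{-\cA}$, where $\cA\ge0$ is the residue of an
explicit fractional Sobolev seminorm. For the cusp operators of Hartmann, Lesch
and Vertman this settles the endpoint case of their theorem and extends their
formula to $L^2$-type perturbations. Among potentials admitting a solution with
their normalization, the formula holds if $V=o(x^{3/2})$ and can fail if
$V=O(x^{3/2})$.
\end{abstract}

\maketitle
\tableofcontents

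\section{Introduction and formulation of the main results}\label{s.intro}

This paper determines when the zeta-determinant of a Sturm--Liouville operator
on a half line equals a Wronskian, and by how much the two differ otherwise.
The operators in question are
\begin{equation}\label{eq.H}
 H=-\frac{d^2}{dt^2}+q(t),\qquad t\in[0,\infty),
\end{equation}
with a real potential $q\in L^1_{\rm loc}[0,\infty)$ and either the Dirichlet
condition $f(0)=0$ or a generalized Neumann condition $f'(0)+\alpha f(0)=0$,
$\alpha\in\R$. Throughout, $\phi$ is the solution of $H\phi=0$ which satisfies
the boundary condition and is normalized by $\phi'(0)=1$ in the first case and by
$\phi(0)=1$ in the second. We write $W(f,g)=fg'-f'g$.

On a compact interval the Wronskian formula is due to Burghelea, Friedlander and
Kappeler \cite{BFK}; regular singular end points are treated in \cite{Les,LV}.
Our starting point is a result on the half line for the operator
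\begin{equation}\label{eq.cusp}
 H=-\frac{d}{dx}\Bigl(x^2\frac{d}{dx}\,\cdot\Bigr)+\mu^2x^2-\frac14+V(x),
 \qquad x\in[a,\infty),\quad a,\mu>0,
\end{equation}
which comes from manifolds with cusps. The substitution $x=ae^t$,
$f\mapsto x^{1/2}f$ turns it into \eqref{eq.H} with $q=\mu^2x^2+V$, and we
normalize $\phi$ accordingly.

\begin{theorem}[Hartmann, Lesch, Vertman \cite{HLV}]\label{T.HLV}
Let $V\in x^\gamma L^1[a,\infty)$ with $\gamma<2$, and let $\psi$ be the
solution of $H\psi=0$ with
\begin{equation}\label{eq.bessel}
 \psi(x)\sim x^{-1/2}K_0(\mu x),\qquad x\to\infty .
\end{equation}
Then the $\zeta$--function of \eqref{eq.cusp} continues meromorphically past
$s=0$, is regular there, and
\begin{equation}\label{eq.HLV}
 \detz H=\sqrt{2/\pi}\cdot a^2\cdot W(\psi,\phi)(a).
\end{equation}
\end{theorem}

(The shift $\nu^2$ of \cite{HLV} has been absorbed into $V$.) For polynomial $q$
a formula of the same kind goes back to Voros, see \cite[Sec.~1.2]{Vor}. For
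more general confining potentials, Gesztesy and Kirsten \cite{GK} express
modified Fredholm determinants through Liouville--Green solutions, and Fucci,
Piorkowski and Stanfill \cite{FPS} construct characteristic functions whenever
the resolvent lies in a Schatten class. Such functions determine the dependence
of $\detz(H+\lambda)$ on $\lambda$ up to the exponential of a polynomial. The
relation between Fredholm and zeta-determinants is described in \cite{HL}, given
an expansion of the heat trace. What remains for a rough potential is to decide
whether $\detz H$ exists, and to find its value.

The right hand side of \eqref{eq.HLV} makes sense as soon as a solution with
\eqref{eq.bessel} exists. One would like \eqref{eq.HLV} to hold with no further
hypothesis. We show that this is false and find the exact obstruction, for a
general background in place of $\mu^2x^2$.

We call a positive nondecreasing function $k\in C^2[0,\infty)$
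\emph{admissible} if
\begin{equation}\label{eq.adm}
 \delta_0^2:=\int_0^\infty\frac{k'^2}{k^3}\,dt<\infty
 \quad\text{and}\quad \int_0^\infty k^{-N}dt<\infty\ \text{ for some }N\ge1 .
\end{equation}
Examples are $(1+t)^\gamma$ with any $\gamma>0$, exponentials, and iterated
exponentials. A real solution of $H\psi=0$ is \emph{normalized at infinity} if
\begin{equation}\label{eq.w}
 \psi(t)=k(t)^{-1/2}\exp\Bigl(-\int_0^tk+w(t)\Bigr)\quad\text{for }t\ge b,
 \qquad \lim_{t\to\infty}w(t)=0,
\end{equation}
with some $b>0$. With $\rho=\rho(t,u):=|\int_t^uk|$ we put
\begin{equation}\label{eq.G}
 \cG(s):=\int_b^\infty\!\!\int_b^\infty
 \frac{|w(t)-w(u)|^2}{|t-u|^{2-2s}}\,\Bigl(\rho+\frac12\Bigr)e^{-2\rho}\,dt\,du
 \in[0,\infty].
\end{equation}
This is the square of a localized $H^{1/2-s}$ seminorm. A change of $b$ alters it
by a bounded function of $s\in(0,\frac12]$.

If $H$ is invertible with eigenvalues $\lambda_j$, of which $n_-$ are negative,
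let $\zeta_H(s)=\sum_j|\lambda_j|^{-s}$. Following \cite{Vor}, we compare it with
the classical $\zeta$--function
\[
 \zeta_k(s):=\frac1{2\pi}\int_0^\infty\!\!\int_\R(\xi^2+k^2)^{-s}d\xi\,dt
 =\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\int_0^\infty k^{1-2s}dt .
\]
We set $Z:=\zeta_H-\zeta_k$ for large $\Re s$. Finally, let $c_0=-\frac14$ for the
Dirichlet condition and $c_0=\frac14$ for generalized Neumann conditions.

\begin{theorem}\label{T.main}
Let $k$ be admissible, let $q\in L^1_{\rm loc}[0,\infty)$ be real, and suppose
that $H\psi=0$ has a solution normalized at infinity. Then $H$ is in the limit
point case at infinity, is bounded below, and has resolvent in a Schatten class.
It is invertible if and only if $W:=W(\psi,\phi)\ne0$. In that case $W$ has the
sign $(-1)^{n_-}$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ continues analytically along the half axis $(0,\infty)$;
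\item[(ii)] $Z$ extends holomorphically to the half plane $\Re s>0$;
\item[(iii)] $\cG(s)<\infty$ for all sufficiently small $s>0$.
\end{enumerate}
If they hold, then as $s\downarrow0$
\begin{equation}\label{eq.main}
 Z(s)=c_0-s\log|W|+\bigl(1+o(1)\bigr)\,s^2\,\cG(s)+o(s).
\end{equation}
\end{theorem}

We call $H$ \emph{$\zeta$--regular} if (i) holds and $Z(s)=c_0+c_1s+o(s)$ as
$s\downarrow0$ for some $c_1$. Suppose that $\zeta_k$ is meromorphic near
$[0,\infty)$ and regular at $0$. For $\zeta$--regular $H$ we then put
$\detz H:=(-1)^{n_-}\exp(-\zeta_H'(0))$, the derivative being taken from the
right. This is the usual determinant whenever $\zeta_H$ is holomorphic at $0$.
One-sided derivatives cannot be avoided, see Theorem \ref{T.cusp}(5). The next
statement is immediate from \eqref{eq.main}.

\begin{cor}\label{C.det}
Under the assumptions of Theorem \ref{T.main}, an invertible $H$ is
$\zeta$--regular if and only if the limit
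\[
 \cA:=\lim_{s\downarrow0}\,s\,\cG(s)\ \ge 0
\]
exists and is finite. If, in addition, $\zeta_k$ is meromorphic near $[0,\infty)$
and regular at $0$, then
\begin{equation}\label{eq.det}
 \detz H=e^{-\zeta_k'(0)}\cdot W(\psi,\phi)\cdot e^{-\cA}.
\end{equation}
In particular the uncorrected Wronskian formula holds if and only if
$s\,\cG(s)\to0$.
\end{cor}

The appearance of an $H^{1/2}$ seminorm is reminiscent of the strong Szeg\H o
theorem \cite{Sim2}. If (iii) fails, then $Z$ has a singularity on the positive
axis. We make no claim about determinants obtained by continuing around it.

\subsection{Outline of proof and further results}

\subsubsection{Conditions on the potential}
The following criterion does not mention $\psi$.

\begin{theorem}\label{T.pot}
Let $k$ be admissible and $q=k^2+V_1+V_2$ with real $V_1,V_2$. Assume that
\[
 \Theta(t):=\int_t^\infty\Bigl(\frac{|V_1|}{k}+\frac{V_2^2}{k^3}
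 +\frac{k'^2}{k^3}\Bigr)+\Bigl|\lim_{R\to\infty}\int_t^R\frac{V_2}{k}\Bigr|
\]
exists and is finite for $t\ge0$. Then there is a solution normalized at
infinity, and $\cA=0$. If moreover $\Theta=O(k^{-\gamma})$ for some $\gamma>0$
and $H$ is invertible, then $Z$ is holomorphic in a half plane $\Re s>-\gamma'$
with $\gamma'>0$.
\end{theorem}

For a polynomial $q$ tending to $+\infty$, take $k=\sqrt q$ near infinity. Then
\eqref{eq.det} with $\cA=0$ is the identity of Voros.

\subsubsection{The cusp operator}
For \eqref{eq.cusp} we take $k=\mu x$. Then \eqref{eq.w} amounts to
\eqref{eq.bessel}, with $w=\log(\sqrt{2\mu/\pi}\,xe^{\mu x}\psi)$ and
$\rho=\mu|x-y|$.

\begin{theorem}\label{T.cusp}
Let $H$ be the operator \eqref{eq.cusp} with real $V\in L^1_{\rm loc}[a,\infty)$.
\begin{enumerate}
\item Suppose that a solution $\psi$ with \eqref{eq.bessel} exists and that $H$ is
invertible. Then $H$ is $\zeta$--regular if and only if $\cA$ exists and is finite,
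and in this case
\[
 \detz H=\sqrt{2/\pi}\cdot a^2\cdot W(\psi,\phi)(a)\cdot e^{-\cA}.
\]
\item If $x^{-2}V\in L^1+L^2$ and $\int_a^Rx^{-2}V\,dx$ converges as $R\to\infty$,
then $\psi$ exists and $\cA=0$.
\item If $\psi$ exists and $V=o(x^{3/2})$, then $\cA=0$.
\item For every $A>0$ there is a smooth $V=O(x^{3/2})$ with the following
properties. The solution $\psi$ exists, the Dirichlet $\zeta$--function is
meromorphic in a half plane containing $0$ and is regular at $0$, and $\cA=A$. Thus
\eqref{eq.HLV} fails by the factor $e^{-A}$.
\item There is $V\in x^2L^1$ for which $\zeta_H$ has a logarithmic branch point
at $0$.
\end{enumerate}
\end{theorem}

By (2) and (5), at the endpoint $\gamma=2$ of Theorem \ref{T.HLV} the formula
survives but the meromorphic continuation does not. As another example,
$V=x^\gamma\sin x$ is covered by Theorem \ref{T.HLV} for $\gamma<1$. Theorem
\ref{T.pot} gives both the formula and the continuation for $\gamma<\frac32$.

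\subsubsection{The method}
As in \cite{Fri,LT,HLV}, we read off the determinant from the behavior of a
Wronskian for large spectral parameter $\lambda$; this reduction is carried out
in Section \ref{s.gen}. Instead of expanding in the potential, we take the exact
solution $\psi$ as the reference. The Riccati equation then splits the logarithm
of the Wronskian into explicit terms and a \emph{nonnegative} remainder
(Section \ref{s.exp}). The remainder is asymptotic to a quadratic functional of
$w$, studied in Section \ref{s.osc}. Using the sign of a remainder to obtain an
equivalence is an idea from the theory of sum rules, cf.\ \cite{KS,BD}. When the
resolvent is not of trace class, we also have to prove that the remainder is
finite. This follows from a second variation formula for the $\zeta$--function
in Section \ref{s.var}, where the proof of Theorem \ref{T.main} is completed.
Theorems \ref{T.pot} and \ref{T.cusp} are proved in Section \ref{s.pert}.

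\section{Generalities: Green functions, Wronskians and $\zeta$--functions}
\label{s.gen}

In Sections \ref{s.gen}--\ref{s.var} the assumptions of Theorem \ref{T.main} are
in force. Constants $C$ do not depend on $\lambda$, $s$ or $R$. We use basic
Weyl--Titchmarsh theory as in \cite[Ch.~9]{Tes}. We also use Landau's theorem
\cite[Ch.~II, \S5]{Wid}: if the Laplace transform of a positive measure on a half
line has a finite abscissa of convergence, then this abscissa is a singular point.

Write $\rho(t)=\rho(0,t)$. The Cauchy--Schwarz inequality and \eqref{eq.adm} give
\begin{equation}\label{eq.slowk}
 |\log k(t)-\log k(u)|\le\delta_0\,\rho(t,u)^{1/2}.
\end{equation}
Fix an integer $n\ge(N+1)/2$. For $R\ge b$ let $H_R$ be the Dirichlet realization
of \eqref{eq.H} on $[R,\infty)$.

\subsection{The spectrum}
The factorization of the Green function in the next proof is classical; compare
its use in \cite{Dav}.

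\begin{lemma}\label{L.spec}
$H$ is in the limit point case at infinity, bounded below and discrete, and it is
invertible if and only if $W\neq0$. The eigenvalues $\lambda_j(R)$ of $H_R$ satisfy
\[
 \lambda_j\le\lambda_j(b)\le\lambda_j(R),\qquad \lambda_1(R)\ge C^{-1}k(R)^2,
 \qquad \sum_j(1+|\lambda_j|)^{-n}<\infty .
\]
\end{lemma}

\begin{proof}
Clearly $\psi\in L^2$. The solution $\psi\int_b^t\psi^{-2}$ is comparable to
$k^{-1/2}e^{\rho(t)}$ for large $t$, and $\int k^{-2}e^{2\rho}d\rho=\infty$ by
\eqref{eq.slowk}. So we are in the limit point case, and $0$ is an eigenvalue
exactly if $W=0$.

The Green function $\psi(t)\psi(u)\int_R^{\min(t,u)}\psi^{-2}$ of $H_R$ is the
kernel of $AA^*$, where $A$ has the kernel $\psi(t)/\psi(u)$ for $R<u<t$ and $0$
otherwise. The unitary map $f\mapsto k^{-1/2}f$ from $L^2(dt)$ to $L^2(d\rho)$
transforms $A$ into
\begin{equation}\label{eq.A}
 e^{w}\,k^{-1}\,T\,e^{-w},\qquad
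 Tf(\rho)=\int_{\rho(R)}^{\rho}e^{-(\rho-r)}f(r)\,dr .
\end{equation}
Here $T$ is a compression of the Fourier multiplier $(1+i\xi)^{-1}$. Hence
$\|A\|\le C/k(R)$. An operator $f(x)g(-i\partial)$ with $f,g\in L^p(\R)$,
$2\le p<\infty$, lies in the Schatten class of order $p$ \cite[Thm.~4.1]{Sim}. As
$\int k^{-2n}d\rho<\infty$, the operator $A$ lies in the class of order $2n$. This
proves the assertions on $H_R$. The resolvent of $H$ differs by an operator of
finite rank from that of the direct sum of $H_b$ and a regular problem on $[0,b]$.
The inequalities between eigenvalues follow from the min-max principle.
\end{proof}

From now on let $W\ne0$.

\subsection{Wronskians as products}
For $\lambda\ge0$ let $\psi_\lambda$ be a nonzero $L^2$ solution of
$(H+\lambda)f=0$, and let $\phi_\lambda$ be the solution with the same initial data
as $\phi$. Since $H_R>0$, the function
\begin{equation}\label{eq.M}
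 M_R(\lambda):=\frac{W(\psi_\lambda,\phi_\lambda)}{\psi_\lambda(R)}
 =\phi_\lambda'(R)-\frac{\psi_\lambda'(R)}{\psi_\lambda(R)}\,\phi_\lambda(R)
\end{equation}
is holomorphic near $[0,\infty)$.

\begin{lemma}\label{L.prod}
We have $\sum_j|\lambda_j^{-1}-\lambda_j(R)^{-1}|<\infty$ and
\[
 M_R(\lambda)=\frac{W}{\psi(R)}\prod_j\frac{1+\lambda/\lambda_j}{1+\lambda/\lambda_j(R)},
 \qquad\lambda\ge0 .
\]
The sign of $W$ is $(-1)^{n_-}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be large and normalize $\psi_\lambda(R)=1$. The operator
$(H+\lambda)^{-1}-0\oplus(H_R+\lambda)^{-1}$ is nonnegative and has a continuous
kernel. On the diagonal this kernel equals $\phi_\lambda\psi_\lambda/M_R$ on $[0,R]$
and $\phi_\lambda(R)\psi_\lambda^2/M_R$ on $[R,\infty)$. So the operator is of trace
class. Now use the standard identities
\[
 W(\psi_\lambda,\partial_\lambda\phi_\lambda)(R)=\int_0^R\phi_\lambda\psi_\lambda,
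 \qquad -\partial_\lambda\psi_\lambda'(R)=\int_R^\infty\psi_\lambda^2 .
\]
They show that the trace is $M_R'/M_R$. By Krein's trace formula
\cite[Ch.~8]{Yaf}, the trace of a trace class difference of two nonnegative compact
operators is the integral of the difference of their counting functions. Thus
\[
 \frac{M_R'(\lambda)}{M_R(\lambda)}
 =\sum_j\Bigl(\frac1{\lambda_j+\lambda}-\frac1{\lambda_j(R)+\lambda}\Bigr),
\]
a convergent sum of nonnegative terms. Hence the product converges locally uniformly
near $[0,\infty)$. The formula follows by analytic continuation, because
$M_R(0)=W/\psi(R)$. For large $\lambda$ we have $\phi_\lambda(R)>0$ and
$\phi_\lambda(R)/M_R(\lambda)\ge0$, so $M_R(\lambda)>0$. This gives the sign of $W$.
\end{proof}

\subsection{A Mellin representation}
Put $\kappa=\kappa(t,\lambda):=\sqrt{k(t)^2+\lambda}$ and
\begin{equation}\label{eq.FR}
 F_R(\lambda):=\sum_j\log\frac{1+\lambda/|\lambda_j|}{1+\lambda/\lambda_j(R)}
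 -\int_0^R(\kappa-k)\,dt .
\end{equation}

\begin{lemma}\label{L.mellin}
Suppose that $F(\lambda):=\lim_{R\to\infty}F_R(\lambda)$ exists for all
$\lambda\ge\Lambda>0$. Then for $n<\Re s<n+1$
\begin{equation}\label{eq.mellin}
 Z(s)=\frac{s\sin\pi s}{\pi}\int_\Lambda^\infty\lambda^{-s-1}F(\lambda)\,d\lambda
 +s^2h_0(s),
\end{equation}
where $h_0$ is holomorphic in $\Re s<n+1$.
\end{lemma}

\begin{proof}
Note that $\kappa-k=\frac1{2\pi}\int_\R\log(1+\lambda/(\xi^2+k^2))\,d\xi$. Let $L(y)$
be $\log(1+y)$ minus its Taylor polynomial of degree $n$ at $0$, so that
$|L(y)|\le C\min(y^n,y^{n+1})$ for $y\ge0$. Replacing each $\log(1+y)$ in
\eqref{eq.FR} by $L(y)$ changes $F_R$ by a polynomial of degree at most $n$ without
constant term. By Lemma \ref{L.spec} and dominated convergence, the modified
functions converge as $R\to\infty$ to
\[
 G(\lambda)=\sum_jL\Bigl(\frac\lambda{|\lambda_j|}\Bigr)
 -\frac1{2\pi}\int_0^\infty\!\!\int_\R L\Bigl(\frac\lambda{\xi^2+k^2}\Bigr)d\xi\,dt .
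\]
So the polynomials converge as well, and $F=G+\sum_{i=1}^np_i\lambda^i$. For
$n<\Re s<n+1$ one has $\int_0^\infty y^{-s-1}L(y)\,dy=\pi/(s\sin\pi s)$. Therefore
\[
 \frac{\pi Z(s)}{s\sin\pi s}=\int_0^\infty\lambda^{-s-1}G\,d\lambda
 =\int_\Lambda^\infty\lambda^{-s-1}F\,d\lambda+\int_0^\Lambda\lambda^{-s-1}G\,d\lambda
 -\sum_{i=1}^n\frac{p_i\Lambda^{i-s}}{s-i}.
\]
Since $G=O(\lambda^{n+1})$ at $0$, the last integral is holomorphic for $\Re s<n+1$.
The poles of the sum are cancelled by $\sin\pi s$.
\end{proof}

\section{The oscillation functional}\label{s.osc}

For $\lambda>0$ we use the coordinate $\tau=\int_b^t\kappa\in[0,\infty)$ on
$[b,\infty)$, and a dot denotes $d/d\tau$. Put
\begin{gather*}
 \delta^2:=\int_b^\infty\frac{k'^2}{k^2\kappa}\,dt\le\delta_0^2,\qquad
 \omega:=\sup_{|\tau(t)-\tau(u)|\le1}|w(t)-w(u)|,\\
 \ell:=\int_b^\infty|w|\,\frac{\lambda k'}{\kappa^3}\,dt,\qquad
 \eps=\eps(\lambda):=\lambda^{-1/2}+\delta+\omega+\ell .
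\end{gather*}
Then $\eps\to0$ as $\lambda\to\infty$. For $\delta$ this is dominated convergence,
and for $\omega$ it is the uniform continuity of $w$. For $\ell$, note that $w\to0$
and that $\lambda k'\kappa^{-3}=(k/\kappa)'$ is nonnegative, has integral at most
$1$, and tends to $0$ locally uniformly.

Define $\sigma$ and $\vartheta\in(0,\pi/2)$ by
$\sigma=\sin\vartheta=\sqrt\lambda/\kappa$. The $\tau$-derivatives of $\log\sigma$ and
of $\vartheta$ are bounded in modulus by $k'/(k\kappa)$, whose norm in $L^2(d\tau)$ is
$\delta$. Hence
\begin{equation}\label{eq.slow}
 |\log\sigma(\tau+r)-\log\sigma(\tau)|\le\delta\sqrt r,\qquad
 |\vartheta(\tau+r)-\vartheta(\tau)|\le\delta\sqrt r .
\end{equation}
We introduce
\[
 \|f\|_*^2:=\int_0^\infty\sigma^2f^2\,d\tau=\int_b^\infty\frac\lambda\kappa f^2\,dt,
 \qquad Sf(\tau):=2\int_0^\infty e^{-2r}f(\tau+r)\,dr .
\]
The function $y=-\frac12Sf$ solves $\dot y=2y+f$. By \eqref{eq.slow} and the
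inequalities of Minkowski and Cauchy--Schwarz,
\begin{equation}\label{eq.S}
 \|Sf\|_*\le C\|f\|_*\le C\|f\|_{L^2(d\tau)},\qquad
 \|Sf\|_\infty\le\min\bigl(\|f\|_\infty,\|f\|_{L^2(d\tau)}\bigr).
\end{equation}
The function $\eta_1:=2(Sw-w)=S\dot w$ satisfies
\begin{equation}\label{eq.eta1}
 \dot\eta_1=2\eta_1-2\dot w,\qquad\|\eta_1\|_\infty\le C\omega .
\end{equation}
With $D=D(t,u):=\sqrt{\rho(t,u)^2+\lambda|t-u|^2}$ and integrals over $[b,\infty)^2$,
let
\begin{align*}
 Q(\lambda)&:=\lambda\iint|w(t)-w(u)|^2e^{-2D}\,dt\,du,\\
 Q_c(\lambda)&:=\lambda\iint|w(t)-w(u)|^2e^{-c|\tau(t)-\tau(u)|}\,dt\,du .
\end{align*}

\begin{lemma}\label{L.Q}
For fixed $c\in(0,4)$, the quantities $Q$, $Q_c$ and $\|\eta_1\|_*^2$ are comparable,
with constants independent of $\lambda>0$. If they are finite, then
\begin{equation}\label{eq.Q}
 Q=\tfrac12\|\eta_1\|_*^2+O\bigl(\delta\|\eta_1\|_*^2+\omega^2\bigr).
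\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_rg(\tau)=g(\tau+r)-g(\tau)$ and
$\sigma_r(\tau)=\sqrt{\sigma(\tau)\sigma(\tau+r)}$. With norms in $L^2(\R_+,d\tau)$,
\[
 Q_c=2\int_0^\infty e^{-cr}\|\sigma_r\Delta_rw\|^2dr,\qquad
 \eta_1=4\int_0^\infty e^{-2r}\Delta_rw\,dr .
\]
By \eqref{eq.slow},
$\|\eta_1\|_*\le4\int_0^\infty e^{-2r+\delta\sqrt r}\|\sigma_r\Delta_rw\|\,dr$. Since
$c<4$, this is at most $CQ_c^{1/2}$.

Conversely, assume $f:=\sigma\eta_1\in L^2$, and extend $f$ by zero to $\R$. By
\eqref{eq.eta1} we have $\Delta_rw=B_r\eta_1$, where
$B_rg:=\int_0^rg(\cdot+v)\,dv-\frac12\Delta_rg$. From \eqref{eq.slow},
\[
 \|\sigma_r\Delta_rw-B_rf\|\le(e^{\delta\sqrt r}-1)(1+r)\|f\|,\qquad
 \|B_rf\|\le(1+r)\|f\| .
\]
This gives $Q_c\le C\|f\|^2$, and also
$Q_2=2\int_0^\infty e^{-2r}\|B_rf\|^2dr+O(\delta\|f\|^2)$. On the negative axis, $B_rf$
is supported in $[-r,0]$ and bounded by $C(1+r)\omega$. So we may take the norm of
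$B_rf$ over $\R$ at the cost of $O(\omega^2)$. The Fourier multiplier of $B_r$ is
$(e^{i\xi r}-1)(\frac1{i\xi}-\frac12)$, and
\[
 2\int_0^\infty e^{-2r}\,2(1-\cos\xi r)\,\frac{4+\xi^2}{4\xi^2}\,dr=\frac12 .
\]
Plancherel's theorem gives \eqref{eq.Q} with $Q_2$ in place of $Q$.

Finally let $r=|\tau(t)-\tau(u)|$. Then $D=|\int e^{i\vartheta}d\tau|$, the integral
being taken between the two points. Hence $r/\sqrt2\le D\le r$, and
$r-D\le\delta^2r^2/4$ by \eqref{eq.slow}. Therefore $Q_2\le Q\le Q_{\sqrt2}$ and
$Q-Q_2\le C\delta^2Q_1$.
\end{proof}

For fixed $\lambda$ we have $\rho\le|\tau(t)-\tau(u)|\le C_\lambda\rho$. So by Lemma
\ref{L.Q} the condition
\begin{equation}\label{eq.F}
 \iint|w(t)-w(u)|^2e^{-c\rho(t,u)}\,dt\,du<\infty
\end{equation}
does not depend on $c\in(0,4)$. It is equivalent to $Q(\lambda)<\infty$ for one, and
then for all, $\lambda>0$. If it holds, then $Q(\lambda)/\lambda$ is bounded and
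decreases to $0$ as $\lambda\to\infty$.

\begin{lemma}\label{L.G}
Let $0<s\le\frac12$ and $\cM(s):=\int_0^\infty\lambda^{-s-1}Q(\lambda)\,d\lambda$. Then
$\cM(s)$ is finite if and only if $\cG(s)$ is, and in this case
$|\cG(s)-\cM(s)|\le Cs\,\cM(s)$.
\end{lemma}

\begin{proof}
Substituting $v=\lambda|t-u|^2$ we get
\[
 \cM(s)=\iint\frac{|w(t)-w(u)|^2}{|t-u|^{2-2s}}I_s(\rho)\,dt\,du,\qquad
 I_s(\rho):=\int_0^\infty v^{-s}e^{-2\sqrt{\rho^2+v}}\,dv .
\]
Here $I_0(\rho)=(\rho+\frac12)e^{-2\rho}$ and $I_s\le2e^{-2\rho}+I_0\le5I_0$. Thus
$\cM\le5\cG$. Moreover
\[
 |I_s-I_0|\le e^{-\rho}\int_0^\infty|v^{-s}-1|e^{-\sqrt v}\,dv\le Cs\,e^{-\rho}
 \le Cs\int_0^\infty v^{-s}e^{-\sqrt{\rho^2+v}}\,dv .
\]
Undoing the substitution and using $D\ge|\tau(t)-\tau(u)|/\sqrt2$, we find
\[
 |\cG(s)-\cM(s)|\le Cs\int_0^\infty\lambda^{-s-1}Q_{1/\sqrt2}\,d\lambda\le Cs\,\cM(s)
\]
whenever $\cM(s)$ is finite.
\end{proof}

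In particular,
\begin{equation}\label{eq.Abel}
 \text{if $Q(\lambda)\to A<\infty$ as $\lambda\to\infty$, then $\cA=A$.}
\end{equation}

\section{Asymptotic expansion of the regularized Wronskian}\label{s.exp}

\begin{prop}\label{P.exp}
Assume \eqref{eq.F}. Then $F(\lambda)=\lim_{R\to\infty}F_R(\lambda)$ exists for large
$\lambda$, and as $\lambda\to\infty$
\begin{equation}\label{eq.exp}
 F(\lambda)=c_0\log\lambda-\log|W|+Q(\lambda)
 +O\bigl(\eps(\lambda)(1+Q(\lambda))\bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the Riccati equation.} The function $\psi\exp(-\int_b^th)$ solves
$(H+\lambda)f=0$ if and only if
\[
 h'=h^2+\Bigl(2k+\frac{k'}k-2w'\Bigr)h-\lambda .
\]
We substitute $h=(\kappa-k)e^\eta$ and use $(\log(\kappa-k))'=-k'/\kappa$ and
$\lambda=(\kappa-k)(\kappa+k)$. The equation becomes
\begin{equation}\label{eq.ric}
 (\eta+2w)'=2\kappa\sinh\eta-2k(\cosh\eta-1)+\frac{k'}k+\frac{k'}\kappa .
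\end{equation}
In the coordinate $\tau$ it reads $\dot\eta=2\eta+2\cN(\eta)+\beta-2\dot w$, where
\[
 \cN(\eta)=\sinh\eta-\eta-\frac k\kappa(\cosh\eta-1),\qquad
 \beta=\frac{k'}\kappa\Bigl(\frac1k+\frac1\kappa\Bigr),\qquad
 \|\beta\|_{L^2(d\tau)}\le2\delta .
\]
By \eqref{eq.eta1} it suffices to solve
\begin{equation}\label{eq.fix}
 \eta=\eta_1-\tfrac12S\beta-S\cN(\eta).
\end{equation}
For $|\eta|\le1$ we have $|\cN(\eta)|\le C\eta^2$ and
$|\partial_\eta\cN(\eta)|\le C|\eta|$. By \eqref{eq.S}, for large $\lambda$ the right
hand side of \eqref{eq.fix} is a contraction of a ball of radius $C\eps$ in the space of
bounded continuous functions. Let $\eta$ be its fixed point. The iterates starting at
$0$ satisfy
\[
 \|\eta^{(j+1)}\|_*\le\|\eta_1\|_*+C\delta+C\eps\|\eta^{(j)}\|_*,
\]
so $\|\eta\|_*<\infty$ by Fatou's lemma. Now \eqref{eq.fix} gives
$\|\eta-\eta_1\|_*\le C\eps(1+\|\eta_1\|_*)$. Together with Lemma \ref{L.Q} this yields
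\begin{equation}\label{eq.E}
 E:=\int_b^\infty\frac\lambda\kappa(\cosh\eta-1)\,dt=Q+O(\eps(1+Q)).
\end{equation}
Since $h>0$, the solution $\psi\exp(-\int_b^th)$ is square integrable, and we take it
as $\psi_\lambda$.

\emph{Step 2: an exact identity.} Let $P:=(\kappa-k)/(2\kappa)$, so that
$P'=-\lambda k'/(2\kappa^3)$. Multiply \eqref{eq.ric} by $P$ and use
\[
 P\cdot\Bigl(\frac{k'}k+\frac{k'}\kappa\Bigr)=\frac12\Bigl(\log\frac k\kappa\Bigr)',
 \qquad(\kappa-k)\Bigl(1+\frac k\kappa\Bigr)=\frac\lambda\kappa .
\]
The result is
\begin{equation}\label{eq.key}
 h-(\kappa-k)=P\cdot(\eta+2w)'-\frac12\Bigl(\log\frac k\kappa\Bigr)'
 +\frac\lambda\kappa(\cosh\eta-1).
\end{equation}
We integrate over $[b,R]$, integrate the first term by parts, and let $R\to\infty$.
We have $P(\infty)=0$, $2P(b)=1+O(\lambda^{-1/2})$, $\int|P'|\le\frac12$ and
$2\int|P'w|=\ell$. Therefore
\begin{equation}\label{eq.int}
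 \lim_{R\to\infty}\int_b^R(h-\kappa+k)\,dt
 =-w(b)+\frac12\log k(b)-\frac14\log\lambda+E+O(\eps).
\end{equation}

\emph{Step 3: the regular end.} Let $z=\sqrt\lambda$. Since $q\in L^1(0,b)$, the
Volterra equation for $\phi_\lambda$ shows that $z\phi_\lambda(b)$ and
$\phi_\lambda'(b)$ both equal $\frac12e^{zb}(1+O(z^{-1}))$ in the Dirichlet case. In
the generalized Neumann case both equal $\frac z2e^{zb}(1+O(z^{-1}))$. By Step 1,
$-\psi_\lambda'(b)/\psi_\lambda(b)=z(1+O(\eps))$. Also $\int_0^b\kappa=zb+O(z^{-1})$.
So \eqref{eq.M} gives
\begin{equation}\label{eq.Mb}
 \log M_b(\lambda)=\int_0^b\kappa\,dt+\Bigl(c_0+\frac14\Bigr)\log\lambda+O(\eps).
\end{equation}
The Wronskian is constant, hence
$M_R(\lambda)\psi(R)=M_b(\lambda)\psi(b)\exp\int_b^Rh$. By Lemma \ref{L.prod},
\[
 F_R(\lambda)=\log\frac{M_b(\lambda)\psi(b)}{|W|}-\int_0^b(\kappa-k)\,dt
 +\int_b^R(h-\kappa+k)\,dt+\sum_{\lambda_j<0}\log\frac{\lambda-\lambda_j}{\lambda+\lambda_j}.
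\]
The last sum is $O(\lambda^{-1})$, and $\log\psi(b)=w(b)-\frac12\log k(b)-\int_0^bk$.
Inserting \eqref{eq.E}, \eqref{eq.int} and \eqref{eq.Mb} proves the claim.
\end{proof}

\begin{prop}\label{P.suff}
Condition \textup{(iii)} of Theorem \ref{T.main} implies \textup{(ii)} and
\eqref{eq.main}. If $\eps(\lambda)=O(\lambda^{-\gamma})$ and
$Q(\lambda)=A+O(\lambda^{-\gamma})$ for some $\gamma>0$, then $Z$ is holomorphic in
$\Re s>-\gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{L.G}, $\cM(s)$ is finite for all small $s>0$; in particular
\eqref{eq.F} holds. By \eqref{eq.exp}, the integral in \eqref{eq.mellin} converges for
$\Re s>0$, which proves (ii). Since $\eps\to0$ and $Q=O(\lambda)$, as $s\downarrow0$
this integral equals
\[
 \frac{c_0}{s^2}-\frac{\log|W|}s+\cM(s)+o\Bigl(\frac1s+\cM(s)\Bigr).
\]
Multiplying by $s\sin(\pi s)/\pi=s^2+O(s^4)$ and using Lemma \ref{L.G}, we obtain
\eqref{eq.main}. Under the last assumption,
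$F=c_0\log\lambda+{\rm const}+O(\lambda^{-\gamma})$. The integral is then meromorphic in
$\Re s>-\gamma$, and its only pole is a double pole at $0$, which is cancelled by
$s\sin\pi s$.
\end{proof}

\section{Second variation formula and proof of the main theorem}\label{s.var}

If $1/k\in L^1$, as for the cusp operator, then \eqref{eq.F} holds automatically,
because $\|\eta_1\|_*^2\le C\lambda\int\kappa^{-1}dt$. In general we need the following.

\begin{prop}\label{P.fin}
Condition \textup{(i)} of Theorem \ref{T.main} implies \eqref{eq.F}.
\end{prop}

\begin{proof}
Call a function, given for large $\Re s$, \emph{tame} if it continues analytically along
$(1,\infty)$ and stays bounded as $s\downarrow1$. For $0\le\theta\le1$ and with $T$ from
\eqref{eq.A} for $R=b$, put
\[
 A_\theta=e^{\theta w}k^{-1}Te^{-\theta w},\qquad X_\theta=A_\theta A_\theta^*,\qquad
 Y_\theta=A_\theta^*A_\theta,\qquad\zeta^\theta(s)=\Tr X_\theta^s .
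\]
The family $A_\theta$ is smooth in the Schatten class of order $2n$, and each $A_\theta$
is injective with dense range.

\emph{Step 1: $\zeta^1-\zeta^0$ is tame.} We have $\zeta^1=\zeta_{H_b}$, and
$\zeta_H-\zeta_{H_b}$ is tame by Lemma \ref{L.prod}. The function $\zeta^0$ is the
Dirichlet $\zeta$--function on $[b,\infty)$ for the potential $\psi_0''/\psi_0$, where
$\psi_0=k^{-1/2}e^{-\rho}$. For this potential $w$ vanishes. So Proposition \ref{P.suff}
shows that $\zeta^0$ differs from the classical $\zeta$--function of $[b,\infty)$ by a
tame function. The contribution of $[0,b]$ to $\zeta_k$ is tame, and $Z$ is tame by
assumption. This proves the claim.

\emph{Step 2: the second variation.} We drop the index $\theta$ and write $\partial$ for
$d/d\theta$. From $\partial A=[w,A]$ we get
\[
 \partial X=wX+Xw-2AwA^*,\qquad\partial Y=2A^*wA-wY-Yw .
\]
Hence $\partial\Tr X^m=2m\Tr w(X^m-Y^m)$ for integers $m\ge n$. Choose real orthonormal
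bases with $Av_i=\sqrt{r_i}\,u_i$, and put $a_{ij}=\langle u_i,wu_j\rangle$ and
$\tilde a_{ij}=\langle v_i,wv_j\rangle$. Differentiating once more gives the absolutely
convergent sum
\[
 \partial^2\Tr X^m=2m\sum_{i,j}\frac{r_i^m-r_j^m}{r_i-r_j}
 \Bigl((r_i+r_j)(a_{ij}^2+\tilde a_{ij}^2)-4\sqrt{r_ir_j}\,a_{ij}\tilde a_{ij}\Bigr),
\]
where the quotient means $mr_i^{m-1}$ if $r_i=r_j$. The bracket equals
$c_{ij}^2+c_{ji}^2$, where
$c_{ij}=\sqrt{r_j}\,a_{ij}-\sqrt{r_i}\,\tilde a_{ij}=\langle u_i,[w,A]v_j\rangle$. Let
$\nu_{ij}$ be the uniform probability measure on the segment between $r_i$ and $r_j$, and
let $\nu_\theta=\sum c_{ij}^2\nu_{ij}$. Then
\[
 \partial^2\Tr X_\theta^m=4m^2\int r^{m-1}d\nu_\theta(r),
\]
and the total mass of $\nu_\theta$ is $\|[w,A_\theta]\|_{\rm HS}^2\le\infty$.

Put $\nu=\int_0^1(1-\theta)\nu_\theta\,d\theta$. This is a positive measure on
$(0,K]$, where $K=\max\|X_\theta\|$. Taylor's formula gives
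\begin{equation}\label{eq.taylor}
 \zeta^1(s)-\zeta^0(s)-2s\Tr w(X_0^s-Y_0^s)=4s^2\int r^{s-1}d\nu(r)
\end{equation}
for all integers $s\ge n$. After division by $s^2K^s$, both sides are bounded and
holomorphic in $\Re s>n$. The integers violate the Blaschke condition for this half
plane, so \eqref{eq.taylor} holds throughout it.

\emph{Step 3: the linear term is tame.} Let $g=1/k$. Since $k$ is monotone,
$dg/d\rho\in L^1(d\rho)$. Therefore $[g,T]=T\,(dg/d\rho)\,T$ is a product of two
Hilbert--Schmidt operators. Moreover $TT^*-T^*T$ has rank one. It follows that $X_0-Y_0$
is of trace class. For $1<\Re s<m+1$ and $r>0$ we have
\[
 r^s=\frac1{B(s-1,m+1-s)}\int_0^\infty y^{s-2}\,r\Bigl(\frac r{r+y}\Bigr)^mdy .
\]
Let $J_X=X_0(X_0+y)^{-1}$ and $J_Y=Y_0(Y_0+y)^{-1}$. Their norms are at most $C/(1+y)$,
and $Y_0(J_X-J_Y)=J_Y(X_0-Y_0)\,y(X_0+y)^{-1}$. Telescoping gives
\[
 \|X_0J_X^m-Y_0J_Y^m\|_{\rm tr}\le C_m(1+y)^{-m}.
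\]
As $m$ is arbitrary, $X_0^s-Y_0^s$ is holomorphic in trace norm for $\Re s>1$. It is
bounded in trace norm as $s\downarrow1$.

\emph{Step 4.} By Steps 1 and 3, the right hand side of \eqref{eq.taylor} is tame. By
Landau's theorem the integral converges for all $s>1$, and by Fatou's lemma $\nu$ has
finite mass. So $[w,A_\theta]$ is a Hilbert--Schmidt operator for some $\theta$. Since
$w$ is bounded, this means
\[
 \iint_{b<u<t}|w(t)-w(u)|^2\,\frac{k(u)}{k(t)}\,e^{-2\rho(t,u)}\,dt\,du<\infty .
\]
By \eqref{eq.slowk}, $k(u)/k(t)\ge C^{-1}e^{-\rho(t,u)}$. Thus \eqref{eq.F} holds with
$c=3$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T.main}}
The spectral assertions are contained in Lemmas \ref{L.spec} and \ref{L.prod}. By
Proposition \ref{P.suff}, (iii) implies (ii) and \eqref{eq.main}. Trivially (ii) implies
(i).

Assume (i). Then \eqref{eq.F} holds by Proposition \ref{P.fin}, so Proposition
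\ref{P.exp} applies. For large $\Lambda$ and $\lambda\ge\Lambda$ it gives
\[
 F(\lambda)+\log\lambda\ge\tfrac12Q(\lambda)\ge0,\qquad F(\lambda)=o(\lambda).
\]
Thus $\Phi(s)=\int_\Lambda^\infty\lambda^{-s-1}(F+\log\lambda)\,d\lambda$ converges for
$\Re s>1$, and $(s-1)\Phi(s)\to0$ as $s\downarrow1$. By \eqref{eq.mellin} and (i), $\Phi$
is meromorphic near $(0,1]$, with no singularity except possibly a simple pole at $1$.
We have just seen that the residue there vanishes. By Landau's theorem, $\Phi(s)$
converges for every $s>0$. Since $Q=O(\lambda)$, it follows that $\cM(s)<\infty$ for
$0<s\le\frac12$. Lemma \ref{L.G} gives (iii). \qed

\section{Perturbed potentials and the cusp operator}\label{s.pert}

Lemma \ref{L.Q}, the identity $\eta_1=S\dot w$ and \eqref{eq.S} give
\begin{equation}\label{eq.H1}
 Q(\lambda)\le C\int_b^\infty\frac{\lambda\,w'^2}{\kappa^3}\,dt,\qquad
 Q(\lambda)+\omega^2\le C\int_b^\infty\frac{w'^2}\kappa\,dt .
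\end{equation}

\subsection{Proof of Theorem \ref{T.pot}}
The construction of $\psi$ is an asymptotic integration in the manner of Hartman and
Wintner \cite{HW}. Here we take $\lambda=0$, so the dot and $S$ refer to the coordinate
$\rho$. Put $\beta=k'/k^2$, $U_i=V_i/k^2$ and $U=U_1+U_2$. By assumption,
$U_1\in L^1(d\rho)$ and $U_2,\beta\in L^2(d\rho)$. The function $\exp(-\int k(1+p)\,dt)$
solves $Hf=0$ if and only if $\dot p=2p+p^2-\beta(1+p)-U$. This follows from
\begin{equation}\label{eq.p}
 p=\tfrac12S\bigl(U+\beta+\beta p-p^2\bigr).
\end{equation}
The operator $S$ maps $L^1$ and $L^2$ boundedly into $L^2\cap L^\infty$, and
$\beta p-p^2\in L^1$ for $p\in L^2$. So on a half line $[t_0,\infty)$ with $t_0$ large,
\eqref{eq.p} has a solution by the contraction principle in a small ball of
$L^2\cap L^\infty$. Its norm on $[t,\infty)$ is at most $C\Theta(t)^{1/2}$ for large $t$.

Extend the resulting solution $\psi$ to $[0,\infty)$ and define $w$ by the formula in
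\eqref{eq.w}. Then
\[
 \dot w=\tfrac12\beta-p=\tfrac12\bigl(p^2-\beta p-U-\dot p\bigr).
\]
The second expression shows that $w$ has a limit, which we make zero by rescaling
$\psi$. The two expressions also give
\[
 w(t)^2+\int_t^\infty\frac{w'^2}k\le C\,\Theta(t)\qquad\text{for large }t.
\]
By \eqref{eq.H1} and dominated convergence $Q(\lambda)\to0$. So $\cA=0$ by
\eqref{eq.Abel}.

Now let $\Theta=O(k^{-\gamma})$. We split the integrals $\int w'^2/\kappa$, $\delta^2$ and
$\ell$ at a point where $k=\lambda^{1/4}$. To the left of it $k/\kappa\le\lambda^{-1/4}$,
so these parts are $O(\lambda^{-1/4})$. The parts to the right are
$O(\lambda^{-\gamma/8})$. By \eqref{eq.H1}, $\eps$ and $Q$ decay like a power of $\lambda$,
and Proposition \ref{P.suff} applies. \qed

\subsection{Proof of Theorem \ref{T.cusp}}
Here $x=ae^t$ and $k=k'=\mu x$. A prime still means $d/dt$.

(1) We have
\[
 \zeta_k(s)=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\cdot\frac{(\mu a)^{1-2s}}{2s-1},
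 \qquad\zeta_k'(0)=\mu a .
\]
Since $K_0(y)\sim\sqrt{\pi/(2y)}\,e^{-y}$, the solution normalized in the sense of
\eqref{eq.w} is $e^{\mu a}\sqrt{2/\pi}\,x^{1/2}\psi$. The Wronskian of $x^{1/2}\psi$ and
$x^{1/2}\phi$ with respect to $t$ is $a^2W(\psi,\phi)(a)$. Now apply Corollary
\ref{C.det}.

(2) This is Theorem \ref{T.pot}, because $d\rho=\mu\,dx$ and $U=V/(\mu x)^2$.

(3) Now $|U|+\beta=o(x^{-1/2})$. Solving \eqref{eq.p} by contraction in $L^\infty$ near
infinity, we obtain $p=o(x^{-1/2})$. The corresponding solution is square integrable,
hence a multiple of $\psi$. So $w'^2=k^2(\beta/2-p)^2=o(k')$. The function
$\lambda k'\kappa^{-3}$ has integral at most $1$ and tends to $0$ locally uniformly.
Therefore \eqref{eq.H1} gives $Q\to0$, and $\cA=0$.

(4) For $c,\xi>0$ put
\[
 w=c\,x^{-1/2}\sin\xi x,\qquad V=\tfrac14+x^2\bigl(w_{xx}-2\mu w_x+w_x^2\bigr).
\]
Then $V$ is smooth and $O(x^{3/2})$. The function
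$\psi=\sqrt{\pi/(2\mu)}\,x^{-1}e^{-\mu x+w}$ is a positive solution satisfying
\eqref{eq.bessel}, so the Dirichlet realization is invertible. Let
$\tilde\kappa=\kappa/x=\sqrt{\mu^2+\lambda/x^2}$, so that $d\tau=\tilde\kappa\,dx$. We have
$\omega\le\sup|w_x|/\tilde\kappa=O(\lambda^{-1/4})$. The quantities $\delta$ and $\ell$
decay like a power of $\lambda$, as in the previous proof.

It remains to compute $\|\eta_1\|_*$. The function $\eta_1$ is the bounded solution of
$\partial_x\eta_1=2\tilde\kappa\eta_1-2w_x$. Put
\[
 \eta_2=\Im\bigl(y(x)e^{i\xi x}\bigr),\qquad
 y(x)=\frac{2ic\xi\,x^{-1/2}}{2\tilde\kappa-i\xi}.
\]
Since $|\partial_x\tilde\kappa|\le\tilde\kappa/x$, we have $|\partial_xy|\le C|y|/x$. So
$\eta_2$ solves the same equation up to an error $O(x^{-3/2})$, uniformly in $\lambda$. By
\eqref{eq.S} and $\tilde\kappa\ge\sqrt\lambda/x$,
\[
 \|\eta_1-\eta_2\|_*^2\le C\|x^{-3/2}/\tilde\kappa\|_*^2
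 =C\int\frac{\lambda\,dx}{x^5\tilde\kappa^3}=O(\lambda^{-1/2}).
\]
Next, $\eta_2^2=\frac12|y|^2-\frac12\Re(y^2e^{2i\xi x})$. In
$\|\eta_2\|_*^2=\int\eta_2^2\,\lambda x^{-2}\tilde\kappa^{-1}dx$, the oscillating term has
an amplitude $O(\lambda\kappa^{-3})$ whose derivative is $O(\lambda\kappa^{-3}x^{-1})$. One
integration by parts shows that it contributes $O(\lambda^{-1/2}\log\lambda)$. In the other
term we substitute $d\tilde\kappa=-\lambda x^{-3}\tilde\kappa^{-1}dx$ and find
\[
 \frac12\|\eta_1\|_*^2=c^2\xi^2\int_\mu^\infty\frac{d\tilde\kappa}{4\tilde\kappa^2+\xi^2}
 +O(\lambda^{-1/4})=\frac{c^2\xi}2\arctan\frac\xi{2\mu}+O(\lambda^{-1/4}).
\]
By \eqref{eq.Q}, \eqref{eq.Abel} and Proposition \ref{P.suff}, the function $Z$ is
holomorphic in a half plane containing $0$, and
\[
 \cA=\frac{c^2\xi}2\arctan\frac\xi{2\mu}.
\]
This takes every positive value as $c$ varies.

(5) Let $c=\mu a/2$ and $\tilde k=\mu x+c(1+t)^{-2}$. The function $\tilde k$ is admissible,
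and $V:=\tilde k^2-\mu^2x^2$ lies in $x^2L^1$. Take the Dirichlet condition, so that $H>0$.
By Theorem \ref{T.pot} with $\tilde k$ in place of $k$, the difference
$\zeta_H-\zeta_{\tilde k}$ is holomorphic in a half plane containing $0$. Up to a function
holomorphic in $\Re s>-\frac12$,
\[
 \int_0^\infty\tilde k^{1-2s}dt=\frac{(\mu a)^{1-2s}}{2s-1}
 +c\,(1-2s)(\mu a)^{-2s}\int_0^\infty\frac{e^{-2st}}{(1+t)^2}\,dt .
\]
The last integral equals $2se^{2s}\log s$ plus an entire function. Hence $\zeta_H$ has a
logarithmic branch point at $0$. \qed

\begin{thebibliography}{BFK95}

\bibitem[BD20]{BD} R.~V. Bessonov and S.~A. Denisov, \emph{A spectral Szeg\H o theorem on
the real line}, Adv. Math. \textbf{359} (2020); arXiv:1711.05671.

\bibitem[BFK95]{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{On the determinant
of elliptic boundary value problems on a line segment}, Proc. Amer. Math. Soc. \textbf{123}
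(1995), 3027--3038.

\bibitem[Dav11]{Dav} E.~B. Davies, \emph{Singular Schr\"odinger operators in one dimension},
arXiv:1112.4041.

\bibitem[Fri89]{Fri} L. Friedlander, \emph{The asymptotics of the determinant function for a
class of operators}, Proc. Amer. Math. Soc. \textbf{107} (1989), 169--178.

\bibitem[FPS26]{FPS} G. Fucci, M. Piorkowski and J. Stanfill, \emph{Complex analytic theory
of Sturm--Liouville operators with Schatten $p$-class resolvents}, arXiv:2604.10115.

\bibitem[GK19]{GK} F. Gesztesy and K. Kirsten, \emph{On traces and modified Fredholm
determinants for half-line Schr\"odinger operators with purely discrete spectra}, Quart.
Appl. Math. \textbf{77} (2019), 615--630.

\bibitem[HW55]{HW} P. Hartman and A. Wintner, \emph{Asymptotic integrations of linear
differential equations}, Amer. J. Math. \textbf{77} (1955), 45--86.

\bibitem[HL22]{HL} L. Hartmann and M. Lesch, \emph{Zeta and Fredholm determinants of
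self-adjoint operators}, J. Funct. Anal. \textbf{283} (2022); arXiv:2106.02444.

\bibitem[HLV17]{HLV} L. Hartmann, M. Lesch and B. Vertman, \emph{Zeta-determinants of
Sturm--Liouville operators with quadratic potentials at infinity}, J. Differential Equations
\textbf{262} (2017), 3431--3465; arXiv:1607.07240.

\bibitem[KS09]{KS} R. Killip and B. Simon, \emph{Sum rules and spectral measures of
Schr\"odinger operators with $L^2$ potentials}, Ann. of Math. \textbf{170} (2009), 739--782.

\bibitem[Les98]{Les} M. Lesch, \emph{Determinants of regular singular Sturm--Liouville
operators}, Math. Nachr. \textbf{194} (1998), 139--170.

\bibitem[LT98]{LT} M. Lesch and J. Tolksdorf, \emph{On the determinant of one-dimensional
elliptic boundary value problems}, Comm. Math. Phys. \textbf{193} (1998), 643--660.

\bibitem[LV11]{LV} M. Lesch and B. Vertman, \emph{Regular singular Sturm--Liouville operators
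and their zeta-determinants}, J. Funct. Anal. \textbf{261} (2011), 408--450.

\bibitem[Sim04]{Sim2} B. Simon, \emph{The sharp form of the strong Szeg\H o theorem},
arXiv:math/0402110.

\bibitem[Sim05]{Sim} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer.
Math. Soc., 2005.

\bibitem[Tes14]{Tes} G. Teschl, \emph{Mathematical methods in quantum mechanics}, 2nd ed.,
Amer. Math. Soc., 2014.

\bibitem[Vor00]{Vor} A. Voros, \emph{Exercises in exact quantization}, J. Phys. A \textbf{33}
(2000), 7423--7450; corrected version arXiv:math-ph/0005029.

\bibitem[Wid41]{Wid} D.~V. Widder, \emph{The Laplace transform}, Princeton Univ. Press, 1941.

\bibitem[Yaf92]{Yaf} D.~R. Yafaev, \emph{Mathematical scattering theory: General theory},
Amer. Math. Soc., 1992.

\end{thebibliography}
\end{document}
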